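\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\CC}{\mathbb C}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[The minimal GSV index by a degree argument]{The minimal GSV index and weighted homogeneity: a degree argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65, 14B05; Secondary 32S25}
\keywords{GSV index, Tjurina number, weighted homogeneous singularities, logarithmic vector fields, local degree}

\begin{document}

\begin{abstract}
On an isolated hypersurface singularity of dimension $n$ and Tjurina number $\tau$, a holomorphic vector field with an isolated zero has GSV index at least $1+(-1)^n\tau$, and this value occurs if and only if the germ is weighted homogeneous. The theorem is due to da Silva Machado and Seade, and to Liu and Zhang for the equality case in even dimension. We give a short proof that uses no residues, local duality or normal forms of vector fields. It rests on one inequality, obtained by comparing the degree of the field with the degree of the conjugate gradient.
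\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a holomorphic germ at $0\in\CC^{n+1}$, $n\ge1$, which vanishes at the origin and has an isolated critical point there, and put $V=\{f=0\}$. Denote its Milnor and Tjurina numbers by $\mu$ and $\tau$. Each holomorphic vector field on $(V,0)$ with an isolated zero has a GSV index \cite{GSV}. The smallest value $K(V)$ of this index is the one taken by generic fields \cite{BG}. This note gives a new proof of the main theorem of \cite{MS}.

\begin{mainthm}\label{thmA}
Every holomorphic vector field $v$ on $(V,0)$ with an isolated zero satisfies
\[
 \Ind_{\rm GSV}(v;V,0)\ge1+(-1)^n\tau,
\]
with equality if $v$ has an ambient extension whose linear part is invertible. Furthermore, $K(V)=1+(-1)^n\tau$ if and only if $(V,0)$ is weighted homogeneous. In that case the Euler field attains the minimum, which also equals $1+(-1)^n\mu$.
\end{mainthm}

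Da Silva Machado and Seade \cite{MS} proved the inequality and conjectured the characterization. The hardest implication, that equality forces weighted homogeneity when $n$ is even, is a theorem of Liu and Zhang \cite[Corollary~5.3]{LZ1}. They rewrite Suwa's residue formula for the index as a Grothendieck residue in the ambient space, and use it to control the linear part of the field. From there they bound the rank of the Hessian of $f$ and conclude by the splitting lemma.

\medskip
We also go from the linear part to the Hessian, and, like both papers, we take G\'omez-Mont's formula for the index and Saito's criterion as given. The new ingredient is the following observation. Let $n$ be even, and let $v$ be an ambient field with an isolated zero and $v(f)=kf$. On a small sphere, $v$ has positive degree and $\overline{\nabla f}$ has negative degree, so somewhere they point in opposite directions. At such a point
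\[
 |v(z)|\le|k(z)|\,|z|.
\]
This inequality gives the lower bound at once. With a little linear algebra it also determines the linear part in the equality case, and so replaces the residue calculus. The passage to the Hessian is then a comparison of leading terms along one invariant curve, and is the same in both parities.

\medskip
Section~\ref{sec:prelim} lists the classical results that we quote; nothing from \cite{MS,LZ1,LZ2} is assumed. Section~\ref{sec:degree} proves the inequality above, and Section~\ref{sec:equality} deduces Theorem~\ref{thmA} and compares the argument with earlier ones.

\section{Preliminaries}\label{sec:prelim}

Put $R=\CC\{z_1,\ldots,z_{n+1}\}$ and let $\mm$ be its maximal ideal, so that $f\in\mm^2$. The Jacobian ideal $J(f)$ is generated by the entries of $\nabla f=(f_{z_1},\ldots,f_{z_{n+1}})$, and
\[
 \mu=\dim_\CC R/J(f),\qquad \tau=\dim_\CC R/(f,J(f)).
\]
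Vectors are treated as columns, and $|\cdot|$ is the Euclidean norm of the coordinates in use.

\medskip
We call $(V,0)$ \emph{weighted homogeneous} if in some coordinates $f$ is a weighted homogeneous polynomial of degree one for positive weights $w_i$. The \emph{Euler field} $\sum_iw_iz_i\partial_{z_i}$ then maps $f$ to $f$, so $f\in J(f)$ and $\mu=\tau$. \emph{Saito's criterion} \cite{Sa} is the converse: $f\in J(f)$ implies weighted homogeneity.

Let $d$ be the corank of the Hessian of $f$ at $0$. The \emph{splitting lemma} \cite[Theorem~I.2.47]{GLS} provides coordinates $(x,y)\in\CC^d\times\CC^{n+1-d}$ in which
\begin{equation}\label{eq:split}
 f=g(x)+\sum_jy_j^2 .
\end{equation}
Here $g$ is absent if $d=0$; otherwise it has order at least three and an isolated critical point. A nonzero germ in one variable that vanishes at $0$ is a power of a coordinate. Hence \emph{$(V,0)$ is weighted homogeneous whenever $d\le1$}.

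\medskip
A holomorphic vector field on $(V,0)$ is a derivation of $R/(f)$. It lifts to an \emph{ambient extension} $v=\sum_iv_i\partial_{z_i}$, for which we use the same letter, satisfying
\begin{equation}\label{eq:log}
 v(f)=\sum_iv_if_{z_i}=kf,\qquad k\in R .
\end{equation}
The flow of $v$ preserves the singular set $\{0\}$ of $V$, so $v(0)=0$. If the field has an isolated zero on $V$, the extension can be chosen with an isolated zero in $\CC^{n+1}$. Indeed, let $c\in\CC^{n+1}$ be a regular value of the map $v/f$, defined off $V$. The zeros of the extension $v-fc$ off $V$ are discrete, so a curve of zeros through the origin would lie in $V$, which is excluded.

From now on $v$ denotes an ambient field that satisfies \eqref{eq:log} and has an isolated zero at $0\in\CC^{n+1}$. We set
\[
 I=(v_1,\ldots,v_{n+1})\subset\mm,\qquad B=Dv(0).
\]
\emph{G\'omez-Mont's formula} \cite[Theorem~1]{GM} states that
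\begin{equation}\label{eq:GM}
 \Ind_{\rm GSV}(v;V,0)=\dim_\CC Q+(-1)^n\tau,\qquad
 Q=\begin{cases}R/(I,f),&n\text{ odd},\\ (I,k)/I,&n\text{ even}.\end{cases}
\end{equation}

\medskip
We need two textbook properties of a holomorphic map germ $h:(\CC^{n+1},0)\to(\CC^{n+1},0)$ with an isolated zero. First, its restriction to a small sphere centred at $0$ has positive degree as a map to $\CC^{n+1}\setminus\{0\}$ \cite[Appendix~B]{Mi}. Second, its components form a regular sequence, so in any relation $\sum_ic_ih_i=0$ over $R$ all the $c_i$ lie in $(h_1,\ldots,h_{n+1})$.

Finally, we use the \emph{curve selection lemma} \cite{Lo}: a point in the closure of a semianalytic set $S$ is the initial point $\gamma(0)$ of a real analytic arc with $\gamma(s)\in S$ for small $s>0$.

\section{The field and the conjugate gradient}\label{sec:degree}

Both lemmas of this section hold in every system of coordinates. The first is a form of the Bochnak--\L ojasiewicz inequality \cite{BL}; we include the usual proof.

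\begin{lemma}\label{lem:BL}
Near the origin, $|f(z)|\le|z|\,|\nabla f(z)|$.
\end{lemma}

\begin{proof}
Otherwise there is a real analytic arc $\gamma$ with $\gamma(0)=0$ along which $|f|>|z|\,|\nabla f|$ for small $s>0$. Let $p\ge1$ and $q$ be the orders of $\gamma$ and $f\circ\gamma$ at $s=0$. Both are finite, and $q\ge2p$ because $f\in\mm^2$. By the Cauchy--Schwarz inequality,
\[
 \frac{s\,|(f\circ\gamma)'|}{|f\circ\gamma|}
 \le\frac{s\,|\nabla f\circ\gamma|\,|\gamma'|}{|f\circ\gamma|}
 \le\frac{s\,|\gamma'|}{|\gamma|}.
\]
Letting $s\to0$ gives $q\le p$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:degree}
If $n$ is even, every sufficiently small sphere centred at $0$ contains a point $z$ with
\[
 0<|v(z)|\le|k(z)|\,|z| .
\]
In particular $k\notin I$.
\end{lemma}

\begin{proof}
On a small sphere, $v$ and $\nabla f$ have no zeros and have positive degree. Since $n+1$ is odd, conjugation reverses the orientation of $\CC^{n+1}$, so $\overline{\nabla f}$ has negative degree. The linear homotopy from $v$ to $\overline{\nabla f}$ must therefore vanish somewhere. Thus $v=-t\,\overline{\nabla f}$, with $t>0$, at some point $z$ of the sphere. At this point \eqref{eq:log} and Lemma~\ref{lem:BL} give
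\[
 |v|\,|\nabla f|=\Bigl|\sum_iv_if_{z_i}\Bigr|=|k|\,|f|\le|k|\,|z|\,|\nabla f| ,
\]
and we divide by $|\nabla f|$.

If $k\in I$, then $|k|\le M|v|$ near $0$ for some constant $M$. The points just found would satisfy $1\le M|z|$, which fails on small spheres.
\end{proof}

\section{The linear part and the equality case}\label{sec:equality}

Multiplicities of eigenvalues are always algebraic multiplicities. Those of $B$ do not depend on the coordinates.

\begin{lemma}\label{lem:simple}
Suppose that $n$ is even, $k(0)=0$ and $\mm k\subset I$. Then $0$ is an eigenvalue of $B$ of multiplicity one.
\end{lemma}

\begin{proof}
By hypothesis there is a square matrix $A=(A_{ji})$ over $R$ with
\begin{equation}\label{eq:A}
 kz=Av .
\end{equation}
A linear change of coordinates replaces $z$, $v$, $A$ by $Pz$, $Pv$, $PAP^{-1}$. If $A(0)$ were nilpotent, we could make its operator norm less than $1$, by making it strictly triangular and rescaling the coordinates. Then $|k|\,|z|=|Av|<|v|$ for all small $z\ne0$, contrary to Lemma~\ref{lem:degree}. So $A(0)$ has an eigenvalue $c\ne0$. Taking a corresponding left eigenvector as the coordinate $z_1$, we may assume that the first row of $A(0)$ is $(c,0,\ldots,0)$.

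Since $k(0)=0$, the first row of \eqref{eq:A} shows that $v_1\in\mm^2$. Eliminating $k$ between the first and the $j$th rows gives
\[
 \sum_i(z_jA_{1i}-z_1A_{ji})\,v_i=0 .
\]
As the $v_i$ form a regular sequence, $z_jA_{11}-z_1A_{j1}\in I$. Now $A_{11}$ is a unit, so $z_j\in(z_1)+I$ for every $j$. It follows that $z_1,v_2,\ldots,v_{n+1}$ span $\mm/\mm^2$. Hence
\[
 B=\begin{pmatrix}0&0\\ *&B'\end{pmatrix}
\]
with $B'$ an invertible $n\times n$ matrix.
\end{proof}

The next lemma holds in both parities. It is a version of a result of Schulze \cite[Proposition~4]{Sch}; see Remark~\ref{rem:relation}.

\begin{lemma}\label{lem:corank}
If $k(0)=0$, the corank $d$ of the Hessian of $f$ is at most the multiplicity of $0$ as an eigenvalue of $B$.
\end{lemma}

\begin{proof}
Assume $d\ge1$, and write $v=(a,b)$ in the coordinates $(x,y)$ of \eqref{eq:split}. Since $k(0)=0$, equation \eqref{eq:log} gives $\sum_jy_jb_j\in\mm^3$, so $D_xb(0)=0$. Thus $B$ is block triangular, and it suffices to show that its $d\times d$ diagonal block $C=D_xa(0)$ is nilpotent. This block is the linear part of the field $\xi=a(x,0)$ on $\CC^d$. Setting $y=0$ in \eqref{eq:log} gives
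\begin{equation}\label{eq:xi}
 \xi(g)=\kappa g,\qquad \kappa=k(x,0),\qquad\kappa(0)=0 .
\end{equation}

Let $\lambda$ be an eigenvalue of $C$ of largest modulus, and suppose that $\lambda\ne0$. There is a nonzero formal curve $\gamma(s)=\sum_{j\ge1}\gamma_js^j$ in $\CC^d$ with
\[
 \lambda s\gamma'=\xi\circ\gamma .
\]
Indeed, take for $\gamma_1$ an eigenvector for $\lambda$. For $j\ge2$, the coefficient of $s^j$ in this equation prescribes $(j\lambda-C)\gamma_j$ in terms of $\gamma_1,\ldots,\gamma_{j-1}$, and $j\lambda-C$ is invertible by the choice of $\lambda$.

Along $\gamma$ the derivation $\xi$ acts as $\lambda s\,d/ds$, so \eqref{eq:xi} becomes
\[
 \lambda s\,(g\circ\gamma)'=(\kappa\circ\gamma)\,(g\circ\gamma).
\]
Hence $g\circ\gamma=0$, for otherwise the right side would have larger order than the left. On the other hand $u=\nabla g\circ\gamma$ is not zero, because $J(g)$ contains a power of each $x_i$. Let $u_ms^m$ be its leading term. Since $g$ has order at least three, $m\ge2$.

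The gradient of \eqref{eq:xi} is $\xi(\nabla g)+(D\xi)^T\nabla g=\kappa\nabla g+g\nabla\kappa$. Along $\gamma$ it reads
\[
 \lambda su'+(D\xi\circ\gamma)^Tu=(\kappa\circ\gamma)\,u ,
\]
and the coefficient of $s^m$ gives $C^Tu_m=-m\lambda\,u_m$. So $-m\lambda$ is an eigenvalue of $C$, contradicting the maximality of $|\lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose an ambient extension with an isolated zero, and let $Q$ be as in \eqref{eq:GM}. For $n$ odd, $Q\ne0$ because $(I,f)\subset\mm$. For $n$ even, $Q\ne0$ by Lemma~\ref{lem:degree}. This proves the inequality, and shows that equality holds exactly when $\dim_\CC Q=1$.

An extension with invertible linear part has $I=\mm$. Then $Q$ is a nonzero subquotient of $R/\mm$, and equality holds. This applies to the Euler field of a weighted homogeneous germ, for which we obtain $K(V)=1+(-1)^n\tau=1+(-1)^n\mu$.

Conversely, suppose that $K(V)=1+(-1)^n\tau$, and take a field with $\dim_\CC Q=1$. If $k(0)\ne0$, then $f\in J(f)$ by \eqref{eq:log}, and Saito's criterion applies. Let $k(0)=0$. For $n$ odd we have $(I,f)=\mm$ with $f\in\mm^2$, so $B$ is invertible. For $n$ even we have $\mm Q=0$, that is, $\mm k\subset I$, so $0$ is a simple eigenvalue of $B$ by Lemma~\ref{lem:simple}. In both cases Lemma~\ref{lem:corank} gives $d\le1$, and $(V,0)$ is weighted homogeneous by \eqref{eq:split}.
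\end{proof}

\begin{remark}
{\bf (i)} The last step of the proof of Lemma~\ref{lem:degree} uses only an estimate $|k|\le M|v|$. Thus for $n$ even, $k$ does not even lie in the integral closure of $I$.

\smallskip\noindent{\bf (ii)} The situation of Lemma~\ref{lem:simple} does occur. In \cite[Example~2.4]{LZ1} one has $f=x^2+y^2+z^2$ and $v=y\partial_x-x\partial_y+f\partial_z$, so that $k=2z$ and $I=(x,y,z^2)$. The eigenvalues of $B$ are $i,-i,0$, and the inequality of Lemma~\ref{lem:degree} holds along the $z$-axis.
\end{remark}

\begin{remark}[Relation with earlier proofs]\label{rem:relation}
{\bf (i)} The reduction of the even-dimensional bound to $k\notin I$ comes from \cite{MS}. There this fact is proved with two Koszul complexes, and parity enters through skew-symmetric matrices of odd size. The information on the linear part in the equality case is obtained by a separate argument in \cite[Sections~4 and~5]{LZ1}, from Suwa's formula, Leray's residue formula and the theory of Grothendieck residues. Here both follow from Lemma~\ref{lem:degree}, whose homotopy argument is the one familiar from the hairy ball theorem. The plan of finishing with the Hessian and the splitting lemma is that of \cite{LZ1}.

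\smallskip\noindent{\bf (ii)} Schulze \cite[Proposition~4]{Sch} showed that all logarithmic fields have nilpotent linear part when the germ has order at least three and is not weighted homogeneous. His proof uses the formal structure theorem of \cite{GS}. The restriction to $y=0$ in Lemma~\ref{lem:corank} is also taken from \cite{Sch}, and it is combined with his proposition in \cite{LZ2} and in \cite[Lemma~4.1]{MS}. We replace the structure theorem by a single formal invariant curve, whose construction is classical and goes back to Briot and Bouquet.
\end{remark}

\end{document}
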